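\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Se}{\mathsf S}
\newcommand{\half}{\tfrac12}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\coh}{coh}
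\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Thick subcategories of Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the thick subcategories of the Kuznetsov components of cubic threefolds, quartic double solids, Gushel--Mukai threefolds, and very general cubic and Gushel--Mukai fourfolds. Every proper one is generated by a semibrick. For the fourfolds, the finitely generated proper ones are derived categories of nilpotent modules over preprojective algebras, and we determine which quivers occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the Kuznetsov component of one of the following smooth complex varieties:
\begin{itemize}
\item a cubic threefold, a quartic double solid or a Gushel--Mukai threefold;
\item a very general cubic fourfold or Gushel--Mukai fourfold.
\end{itemize}
We describe all thick subcategories of $\DD$. This category carries a Bridgeland stability condition, and hence a family of hearts $\cA_\theta$, $\theta\in\R$. A set of objects $\{S_i\}$ in a heart is a \emph{semibrick} if $\End(S_i)=\C$ and $\Hom(S_i,S_j)=0$ for $i\ne j$. Our main result is Theorem \ref{main}:

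\smallskip
\textit{A thick subcategory of $\DD$ is different from $\DD$ if and only if it is generated by a semibrick in one of the hearts $\cA_\theta$.}
\smallskip

So every object which is not a classical generator of $\DD$ generates a category with a heart of finite length and a free Grothendieck group.

For the fourfolds, $\DD$ is a K3 category, with numerical Mukai lattice $N=A_2$ or $A_1\oplus A_1$. Here the answer can be made explicit (Theorem \ref{realization}):

\smallskip
\textit{Up to equivalence, the finitely generated thick subcategories $\TT\ne0,\DD$ are exactly the categories $D^b_0(\Pi_Q)$ generated by the vertex modules of the following preprojective algebras. The vertices of $Q$ are labelled by nonzero vectors $v_1,\ldots,v_n\in N$ with $(v_i,v_j)\ge0$. There are $(v_i,v_j)$ edges between distinct vertices $i,j$ and $v_i^2/2+1$ loops at $i$.}
\smallskip

Moreover, the category determines the underlying graph of $Q$ (Proposition \ref{unique}).

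The model for these results is the theorem of Elagin and Lunts \cite{EL} that proper finitely generated thick subcategories on a curve are equivalent to derived categories of nilpotent quiver representations. Elagin \cite{El} extended this study to weighted projective curves, and Br\"uning \cite{Bru} had treated hereditary algebras. All these works use that a complex over a hereditary category splits into its cohomology. This fails in our categories, and we know of no earlier classification for any of them. The remaining Fano threefolds of Picard rank one which have index two and degree at least $2$, or index one and genus at least $6$, have the Kuznetsov component of a cubic threefold or the derived category of a curve or of a quiver \cite{Ku1}. Together with \cite{EL}, our theorem therefore covers all of them.

We replace the splitting of complexes by a deformation argument. Adding to $\TT$ a very general deformation of one of its objects does not capture a given object outside $\TT$ (Lemma \ref{specialization}). Deforming multiples of any nonzero object, we eventually split off a semistable one. General deformations of its multiples then behave like general points of a curve. They detect the morphisms that are Serre dual to certain connecting maps, and this forces $\TT$ to be closed under truncation.

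The cohomology vanishings needed along the way are analogues of theorems of Faltings \cite{Fa} and Hirschowitz (see \cite{RT}) on curves. We prove them by counting dimensions, in the manner of Crawley-Boevey \cite{CB} for preprojective algebras and of Li, Lin, Pertusi and Zhao \cite{LLPZ} for cubic threefolds. The last step, which gets finite length from a rank function, follows \cite{EL}.

We use throughout that the numerical Grothendieck group has rank two, so special cubic fourfolds and K3 surfaces are not covered. On a projective K3 surface the statement itself would have to change: complexes supported on a smooth curve of positive genus form a thick subcategory whose Grothendieck group is not free.

Section 2 collects the known facts that we use. Section 3 deals with general deformations. The classification is proved in Section 4, and Section 5 treats the quivers in the K3 case.

\section{A reminder about stability conditions and Kuznetsov components}

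We work over $\C$. We write $\langle-\rangle$ for the thick subcategory generated by some objects, and $\hom$, $\ext^i$ for the dimensions of $\Hom$, $\Ext^i$.

Let $\DD\subset D^b(\coh Y)$ be an admissible subcategory, where $Y$ is smooth and projective. Denote by $\Se$ its Serre functor, by $N$ its numerical Grothendieck group and by $\chi$ the Euler form. A \emph{deformation} of $E\in\DD$ is a perfect complex $\cE$ on $Y\times S$ with fibres in $\DD$, where $S$ is an irreducible variety with a marked point $0$ and $\cE_0\simeq E$.

Let $(Z,\cP)$ be a numerical stability condition \cite{Br}. We denote by $\phi^-(E)\le\phi^+(E)$ the extreme phases of the Harder--Narasimhan (HN) factors of $E$. For an interval $I$, the subquotient of $E$ formed by the factors with phases in $I$ is denoted $E_I$. Thus we have triangles $E_{>\theta}\to E\to E_{\le\theta}$. Put $\cA_\theta=\cP((\theta-1,\theta])$ and $|v|=|Z(v)|$. A class $v\in N_\Q$ \emph{has phase} $\phi$ if $Z(v)\in\R_{>0}\,e^{i\pi\phi}$.

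\begin{defi}\label{definite}
We call $\DD$ {\rm definite} if it has a stability condition such that:

(D1) $N$ has rank two, and $|v|^2=-\chi(v,v)>0$ for all nonzero $v\in N_\R$.

(D2) A positive power of $\Se$ is a shift, and for some $d\in(1,2]$ we have $\Se\cP(\phi)=\cP(\phi+d)$ and $Z\circ\Se=e^{i\pi d}Z$.

(D3) Stability and the conditions $E\in\cP(I)$ are open in families. The semistable objects of a given class and phase form a stack of finite type.

(D4) Every nonzero $v\in N$ is the class of a semistable object.
\end{defi}

\begin{prop}\label{examples}
The Kuznetsov components listed in the introduction are definite. One has $d=5/3$ for cubic threefolds and $d=2$ in the other cases.
\end{prop}

\begin{proof}
This summarizes known results. The group $N$ has rank two and $\chi$ is negative definite by \cite{Ku1,AT,KP}. One has $\Se^3\simeq[5]$ for cubic threefolds, $\Se^2\simeq[4]$ for the other threefolds and $\Se\simeq[2]$ for the fourfolds \cite{Ku2,KP}. Stability conditions are constructed in \cite{BLMS,PPZ1}, and they satisfy (D3) by \cite{BLMNPS,PPZ1}. Property (D4) is \cite[Theorem 1.1]{LLPZ} for the threefolds (see also \cite{PPZ2}), and is proved in \cite{BLMNPS,PPZ1} for the fourfolds.

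These stability conditions are preserved by $\Se$ up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\R)$ \cite{PY,PR}. We use this action to make the isomorphism $Z\colon N_\R\to\C$ an isometry. As $\Se$ preserves $\chi$, it then acts on $\C$ by a rotation and on phases by a translation. The relations above give the length $d$ of this translation.
\end{proof}

From now on $\DD$ is any definite category. Put
$$\delta=(d-1)/2\in(0,\half],\qquad \tau=\Se[-2].$$
By (D1) we have $|v|\ge1$ for $0\ne v\in N$, and $\chi(v,w)=\operatorname{Re}(c\,\overline{Z(v)}Z(w))$ for some $c$ with $\operatorname{Re}c=-1$. The identity $\chi(v,w)=\chi(w,\Se v)$ gives $c=\bar ce^{-i\pi d}$, so $c=\kappa e^{-i\pi d/2}$ with $\kappa>0$. Hence for classes $v,w$ of phases $\phi,\psi$ we get
\begin{equation}\label{RR}
\chi(v,w)=\kappa\,|v|\,|w|\,\sin\pi(\psi-\phi-\delta).
\end{equation}
Serre duality also gives
\begin{equation}\label{gldim}
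\Hom(\cP(\phi),\cP(\psi))=0\quad\text{for }\psi>\phi+2.
\end{equation}
For stable $W,W'$ of the same phase, $\Ext^2(W,W')=\Hom(W',\tau W)^*$ is one-dimensional if $W'\simeq\tau W$ and is zero otherwise.

A real number is a \emph{lattice phase} if it is a phase of some $v\in N$. Lattice phases are dense. They are preserved by adding $\half$, since the quadratic form on $N$ is rational. For a lattice phase $\theta$ the function
$$r_\theta(v)=-\operatorname{Im}(e^{-i\pi\theta}Z(v))$$
takes discrete values on $N$. It is nonnegative on $\cA_\theta$ and vanishes there exactly on $\cP(\theta)$.

Finally, let $\fM$ be the algebraic stack of objects of $\DD$ without negative self-extensions \cite{Li}. Dimensions are taken in the sense of stacks, so a single stable object has dimension $-1$. The \emph{excess} of a constructible set $\mathfrak S\subset\fM$ of objects of class $v$ is
$$\exc\mathfrak S=\dim\mathfrak S+\chi(v,v).$$
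If $\phi^+(E)-\phi^-(E)<1$, then $\Ext^i(E,E)=0$ for $i\ne0,1,2$. The versal deformation space of $E$ is cut out in $\Ext^1(E,E)$ by $\ext^2(E,E)$ equations. Therefore every irreducible component of $\fM$ through such an object has excess at least $0$.

\section{General deformations}

``Very general'' means outside a countable union of proper closed subsets. The first lemma holds on any smooth projective variety.

\begin{lemma}\label{specialization}
Let $\cE$ be a deformation of $E$, and let $G,X$ be objects with $X\notin\langle G,E\rangle$. Then $X\notin\langle G,\cE_s\rangle$ for very general $s\in S$.
\end{lemma}

\begin{proof}
Adding a constant family to $\cE$, we may assume that $G=0$. We may also assume $\dim S>0$. Choose a countable algebraically closed field $k_0\subset\C$ over which all the data are defined. Let $s$ lie over the generic point of $S_{k_0}$, and suppose that $X\in\langle\cE_s\rangle$.

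This is witnessed by finitely many triangles and a retraction, which descend to a finitely generated $k_0$-subalgebra of $\C$. Extending scalars back to $\C$, we obtain a dominant morphism of varieties $S'\to S$ with $X_{S'}\in\langle\cE_{S'}\rangle$. Take a curve in $S'$ which dominates a curve in $S$ through $0$. Completing it, we get a morphism $\Spec R\to S$, where $R=\C[[t]]$, which sends the closed point to $0$ and satisfies $X_K\in\langle\cE_K\rangle$ for $K=\C((t))$.

For perfect complexes on $Y_R$ one has $\Hom(F_K,F'_K)=\Hom(F,F')[1/t]$. Clearing denominators, we find an object $F$, built from $\cE_R$ by shifts and cones, and morphisms $X_R\to F\to X_R$ with composition $t^m$. Restrict these to $Y\times\Spec R/t^{m+1}$ and push forward to $Y$. The object $\cE_R$ becomes an iterated extension of copies of $E$. So the endomorphism $t^m$ of $X\otimes_\C R/t^{m+1}$ factors through an object of $\langle E\rangle$. One of its matrix entries is $\mathrm{id}_X$. Thus $X\in\langle E\rangle$, a contradiction.
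\end{proof}

\begin{lemma}\label{lifting}
Let $I$ be an interval and $\cC$ a deformation of $E_I$. After shrinking $S$, there is a deformation $\cE$ of $E$ such that $(\cE_s)_I\simeq\cC_s$, while the parts of $\cE_s$ above and below $I$ are isomorphic to those of $E$.
\end{lemma}

\begin{proof}
We may assume that $\cC_s\in\cP(I)$ for all $s$. Consider two families $A_s,C_s$ with $\phi^+(C_s)<\phi^-(A_s)$. By \eqref{gldim}, $\Ext^i(C_s,A_s)=0$ for $i\ge2$. So the relative $\Ext^1$ commutes with base change, and every class in $\Ext^1(C_0,A_0)$ extends to an affine neighbourhood of $0$. Use this first to glue $\cC$ to the constant family given by the part above $I$, and then to glue on the part below $I$.
\end{proof}

\begin{lemma}\label{dimension}
(1) The semistable objects of class $v$ and given phase have excess at most $1$.

(2) The strictly semistable ones have negative excess if $|v|>4$. If $|w|^2\ge2$ for all nonzero $w\in N$, they have excess at most $0$ for every $v$.

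(3) The objects whose HN factors have classes $w_1,\ldots,w_k$ and given phases $\psi_1<\ldots<\psi_k<\psi_1+1$ have excess at most $k+\sum_{i<j}\chi(w_j,w_i)$.
\end{lemma}

\begin{proof}
Consider exact sequences $0\to A\to E\to C\to0$ in some $\cA_\theta$. Let $A$ and $C$ range over sets $\mathfrak A$ and $\mathfrak C$ of classes $a$ and $c$, subject to $\ext^2(C,A)\le m$. Over a pair $(A,C)$ the stack of such sequences has a fibre of dimension
$$\ext^1(C,A)-\hom(C,A)\le-\chi(c,a)+m.$$
It maps representably to $\fM$. So the set of middle terms has excess at most
\begin{equation}\label{extension}
\exc\mathfrak A+\exc\mathfrak C+\chi(a,c)+m.
\end{equation}
By \eqref{gldim}, we can take $m=0$ for the HN filtration. Thus (3) follows from (1).

A stable object $W$ has $\ext^2(W,W)\le1$. Bounding the dimension by the tangent space, we see that stable objects have excess at most $1$. Now let $A$ be semistable with $l$ Jordan--H\"older factors, and let $C=W$ be stable of the same phase and of class $w$. Then $\chi(a,w)=-|a||w|\le-l$. We distinguish two kinds of pairs.

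On the pairs with $\Ext^2(W,A)=0$, the excess grows by at most $1-|a||w|$. On the other pairs $\ext^2(W,A)\le l$, and $\tau W$ is a factor of $A$. So for each $A$ there are finitely many $W$, and these form a set of excess $-1-|w|^2\le-2$. The excess then grows by at most $l-2-|a||w|$.

In both cases the growth is at most $\max(1-l,-2)$. So for objects with $k$ Jordan--H\"older factors $w_i$ the excess is at most $1$ if $k\le2$, at most $0$ if $k=3$, and negative if $k\ge4$. For $k=2,3$ it is also at most
$$k-\sum_{i<j}|w_i||w_j|\le 4-|v|.$$
For $k=2$ the left side is at most $0$ when $|w_i|^2\ge2$. This proves (1) and (2).
\end{proof}

\begin{prop}\label{smoothing}
Let $C\ne0$ and $\phi^+(C)-\phi^-(C)<\half$. For $n\gg0$, a general point of every irreducible component of $\fM$ through $C^{\oplus n}$ is stable.
\end{prop}

\begin{proof}
Put $v=n[C]$. A general point has HN phases in $[\phi^-(C),\phi^+(C)]$, so there are finitely many possibilities for the classes $w_1,\ldots,w_k$ of its HN factors. By \eqref{RR} there is $c>0$, independent of $n$, with $\chi(w_j,w_i)\le-c|w_i||w_j|$ for $i<j$. Also $\sum_{i<j}|w_i||w_j|\ge(k-1)|v|/2$. By Lemma \ref{dimension}, for $n\gg0$ the unstable and the strictly semistable objects in question have negative excess. They cannot be dense in a component.
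\end{proof}

We will use the following notation. Given a nonzero semistable object $B$, fix for each $n$ an irreducible component of $\fM$ through $B^{\oplus n}$, and let $B_n$ be a very general point of it. An atlas of $\fM$ gives a deformation of $B^{\oplus n}$ dominating this component. So Lemmas \ref{specialization} and \ref{lifting} apply to $B_n$. For a fixed $X$, the numbers $\hom(X,B_n)$ and $\hom(B_n,X)$ mean the generic values on the component.

\begin{prop}\label{vanishing}
Let $B$ be a nonzero semistable object of phase $\phi$, and let $X\in\DD$.

(1) If $\phi^-(X)>\phi-\delta$, then $\Hom(X,B_n)=0$ for $n\gg0$.

(2) If $\phi^-(X)\ge\phi-\delta$, then $\hom(X,B_n)=o(n)$.

(3) If $\phi^+(X)\le\phi+\delta$ or $\phi^-(X)\ge\phi+\delta+1$, then $\hom(B_n,X)=o(n)$.
\end{prop}

\begin{proof}
Put $b=[B]$. In (1) and (2) we may assume that $X$ is stable, of some phase $\psi$.

(1) For $n\gg0$ the object $B_n$ is stable and not isomorphic to $X$. This settles the case $\psi\ge\phi$. Let $\phi-\delta<\psi<\phi$. The object $\tau^{-m}X$ has phase $\psi+m(2-d)$. By (D2), the objects $\tau^{-m}X$ with $m\ge0$ and phase less than $\phi$ fall into finitely many isomorphism classes. For each large $n$, replace $X$ by the one for which $h=\hom(X,B_n)$ is greatest. Then
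$$\ext^2(B_n,X)=\hom(\tau^{-1}X,B_n)\le h.$$
Put $u=[X[1]]$. By \eqref{RR} we have $\chi(u,b)>0$.

Suppose that $h>0$. A nonzero map $X\to B_n$ gives a non-split exact sequence
$$0\to B_n\to Q\to X[1]\to0$$
in $\cP([\phi,\phi+1))$. Let $B_n$ range over a sufficiently small dense open subset of its component. These sequences then form a stack of dimension at least $-n^2\chi(b,b)+h$. Such a sequence is determined by $Q$ and an element of $\Hom(Q,X[1])$, and
$$\hom(Q,X[1])\le1+\ext^1(B_n,X)\le1+n\chi(b,u)+h.$$
So the set $\mathfrak Q$ of middle terms, which have class $nb+u$, satisfies
\begin{equation}\label{lower}
\exc\mathfrak Q\ge n\chi(u,b)+\chi(u,u)-1.
\end{equation}

We now bound the excess from above. Write the classes of the HN factors of $Q$, in order of increasing phase, as $w_i=\alpha_iu+t_ib$ for $1\le i\le k$. Here $\alpha_i,t_i\ge0$, $\sum\alpha_i=1$ and $\sum t_i=n$. A nonzero map from $Q$ to a stable object of phase $\phi$ would restrict to an isomorphism on $B_n$ and split the sequence. Hence all $\alpha_i>0$. It follows that $\alpha_i\ge\alpha$, where $1/\alpha$ is the index of $\Z u+\Z b$ in $N$. In particular $k\le1/\alpha$.

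The ratio $t_i/\alpha_i$ is greatest for $i=1$, so $t_1\ge\alpha n$. Put $s=n-t_1$. We have
$$\sum_{i<j}t_it_j\ge\alpha ns,\qquad \sum_{i<j}t_i\alpha_j\le(1-\alpha)n,\qquad \sum_{i<j}\alpha_it_j\le s.$$
By Lemma \ref{dimension}(3), the objects of this HN type have excess at most
$$-\alpha ns|b|^2+(1-\alpha)n\chi(u,b)+s|\chi(b,u)|+O(1).$$
For $n\gg0$ the first and third terms have nonpositive sum. This contradicts \eqref{lower}.

(2) It remains to treat $\psi=\phi-\delta$, in which case $\chi(X,B)=0$. By (D4) there is a stable object $Y_0$ with phase in $(\psi,\phi)$. Define $Y_{j+1}$ by the universal extension
$$X^{\oplus m_j}\to Y_{j+1}\to Y_j,\qquad m_j=\ext^1(Y_j,X).$$
By induction and universality, $Y_j$ has no nonzero maps to stable objects of phase $\psi$. So $Y_j\in\cP((\psi,\phi))$. We have $m_j\ge-\chi(Y_j,X)$, and both $\chi(Y_0,X)$ and $\chi(X,X)$ are negative. Hence $m_j\to\infty$.

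Fix $j$ and let $n\gg0$. By (1), $\Hom(Y_j,B_n)=\Hom(Y_{j+1},B_n)=0$. Using \eqref{gldim} we get
$$m_j\hom(X,B_n)\le\ext^1(Y_j,B_n)=-n\chi(Y_j,B)=-n\chi(Y_0,B).$$
As $j$ is arbitrary, (2) follows.

(3) The first case is (2) for the dual category $\DD^\vee\subset D^b(\coh Y)$. It is definite for the slicing $\cP(-\phi)^\vee$ and the conjugate central charge. The second case follows from (2) and the duality $\Hom(B_n,X)=\Hom(\Se^{-1}X,B_n)^*$.
\end{proof}

The following consequence is the sense in which $B_n$ behaves like a general point.

\begin{cor}\label{detect}
Let $B$ be a nonzero semistable object of phase $\phi$, and put $a=\phi+\delta$. Let $g\colon X\to X'$ be a nonzero morphism with $\phi^-(X)>a$ and $\phi^+(X')<a+1$. Then for $n\gg0$ and very general $B_n$ there is $f\colon B_n\to X$ with $gf\ne0$.
\end{cor}

\begin{proof}
Use the $t$-structure with heart $\cA_{a+1}$. The map $g$ factors as $X\to M\to X'$, where $M\ne0$ is the image of $H^0(g)$. As $M$ is a subobject of $H^0(X')$, it lies in $\cP((a,a+1))$. So $\chi(B,M)>0$ by \eqref{RR}.

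The cone of $X\to M$ has phases $>a+1$, and the fibre of $M\to X'$ has phases $\le a$. Apply Proposition \ref{vanishing}(3) to these two objects and to $M[j]$, $j\ne0$. We find that $\Hom(B_n,g)$ has rank $n\chi(B,M)+o(n)$.
\end{proof}

\section{Thick subcategories of definite categories}

In this section we show that a thick subcategory $\TT\ne\DD$ is closed under truncation for a suitable heart. The simplest case is a large gap in the HN filtration.

\begin{prop}\label{splitting}
Let $B$ be the HN factor of $E$ of lowest phase $\phi$. Suppose that all other HN phases of $E$ are at least $\phi+\half$. Then $B$ and $E_{>\phi}$ lie in $\langle E\rangle$.
\end{prop}

\begin{proof}
Put $A=E_{>\phi}$. By Lemma \ref{lifting}, $E^{\oplus n}$ deforms to an extension of $B_n$ by $A^{\oplus n}$. This extension is given by $n$ elements of $\Ext^1(B_n,A)$. By Proposition \ref{vanishing}(3) they are linearly dependent for $n\gg0$. So $A$ is a direct summand of the very general member of the deformation. Lemma \ref{specialization} gives $A\in\langle E\rangle$, and hence $B\in\langle E\rangle$.
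\end{proof}

We need to keep track of the HN filtrations that can be reached by repeated deformation. The \emph{type} of an object $E$ is the finitely supported function $\R\to N_\Q$ which sends $\phi$ to the class of the HN factor of phase $\phi$. Its nonzero values, ordered by increasing phase, are called its \emph{terms}.

\begin{defi}\label{virtual}
Let $\TT\subset\DD$ be thick. A nonzero function $\nu\colon\R\to N_\Q$ is a {\rm virtual type} of $\TT$ if there is $G\in\TT$ with the following property. For every finitely generated thick $\TT'\subset\DD$ containing $G$ and every $X\notin\TT'$, there is an object $E\in\DD$, whose type is a positive rational multiple of $\nu$, such that $X\notin\langle\TT',E\rangle$.

We denote by $\Phi(\TT)\subset\R$ the set of phases of the virtual types with one term.
\end{defi}

\begin{lemma}\label{rules}
(1) The type of a nonzero object of $\TT$ is virtual. Virtual types are closed under shifts, sums and positive rational multiples.

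(2) Suppose that two consecutive terms of a virtual type have phases at distance $<\half$. Replace them by their sum, placed at its phase between the two. The result is a virtual type.

(3) If the phases of a virtual type are at mutual distances $\ge\half$, they all belong to $\Phi(\TT)$.
\end{lemma}

\begin{proof}
In (1) only sums need comment. Take the direct sum of the two objects $G$, apply the definition twice, and add suitable multiples of the two objects obtained.

For (2), let $E$ be as in the definition and let $C$ be its subquotient formed by the two factors. By Proposition \ref{smoothing} and Lemma \ref{lifting}, some $E^{\oplus n}$ deforms to an object whose type is a multiple of the new one. Now apply Lemma \ref{specialization}.

Part (3) follows by repeated use of Proposition \ref{splitting}.
\end{proof}

We refer to the operation in (2) as \emph{merging}. Merging as long as possible shows that $\Phi(\TT)\ne\emptyset$ if $\TT\ne0$. Also $\Phi(\TT)+\Z=\Phi(\TT)$. By (1) and (2),
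\begin{equation}\label{convex}
\begin{gathered}
\text{if $\phi,\phi'\in\Phi(\TT)$ and $0<\phi'-\phi<\half$,}\\
\text{then $\Phi(\TT)$ contains all lattice phases in $[\phi,\phi']$.}
\end{gathered}
\end{equation}

\begin{prop}\label{cut}
Let $\phi\in\Phi(\TT)$ and $\theta=\phi+\half$. If $E\in\TT$ has no HN factor of phase $\theta$, then $E_{>\theta}\in\TT$.
\end{prop}

\begin{proof}
Put $A=E_{>\theta}$ and $C=E_{<\theta}$, and suppose that $A\notin\TT$. Since $\phi+1\in\Phi(\TT)$, there is a nonzero $B\in\cP(\phi+1)$ with $A\notin\langle E,B\rangle$.

The space $V=\Hom(A[1],\Se C)$ is dual to $\Hom(C,A[1])$. For an object $F$ put
$$V_F=\{g\in V\mid gf=0\text{ for all }f\colon F\to A[1]\}.$$
By Serre duality, $V_F$ is the annihilator of the space of maps $C\to A[1]$ that factor through a sum of copies of $F$. Among all $F$ with $A\notin\langle E,B,F\rangle$, choose one for which $\dim V_F$ is least.

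We claim that $V_F=0$. Put $a=\phi+1+\delta$. Since $\delta\le\half$, we have
$$\phi^-(A[1])>\theta+1\ge a,\qquad \phi^+(\Se C)<\theta+1+2\delta\le a+1.$$
So if $0\ne g\in V_F$, then $g\notin V_{F\oplus B_n}$ for $n\gg0$ by Corollary \ref{detect}. On the other hand, $A\notin\langle E,B,F\oplus B_n\rangle$ by Lemma \ref{specialization}. This contradicts the choice of $F$ and proves the claim.

Thus the connecting map $C\to A[1]$ vanishes in the Verdier quotient $\DD/\langle E,B,F\rangle$. In this quotient $A$ is a direct summand of $E\simeq0$. So $A\in\langle E,B,F\rangle$, a contradiction.
\end{proof}

On a curve, a vector bundle and a torsion sheaf generate the derived category \cite[Lemma 4.1]{EL}. The next proposition plays the same role here.

\begin{prop}\label{dense}
If $\Phi(\TT)$ is dense in $\R$, then $\TT=\DD$.
\end{prop}

\begin{proof}
Otherwise there is a semistable object $X\notin\TT$. Let $\phi_0$ be its phase. Choose numbers
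$$\psi_0<\phi_0<\psi_1<\phi_1<\ldots<\psi_m<\phi_m$$
such that $\psi_m>\phi_0+2$, the $\psi_i$ are lattice phases, and for $i\ge1$ we have $\phi_i\in\Phi(\TT)$ and $\phi_i-\psi_{i-1}<\half$. Start with the objects $G\in\TT$ which Definition \ref{virtual} attaches to the phases $\phi_i-1$, and apply that definition $m$ times. We get a finitely generated thick subcategory $\TT'\not\ni X$ containing a nonzero semistable object of phase $\phi_i-1$ for each $i\ge1$.

We will construct morphisms $X=X_0\to X_1\to\ldots\to X_m$ with $X_i\in\cP((\psi_i,\phi_i])$ and with cones in $\TT'$. Along the way we add finitely many objects to $\TT'$, keeping $X\notin\TT'$. This is a contradiction: the composite $X\to X_m$ is zero by \eqref{gldim}, so $X[1]$ is a summand of its cone.

Start with $X'=X_{i-1}$, which lies in $\cP((\psi_{i-1},\phi_i])$. Suppose that $Q=X'_{\le\psi_i}$ is nonzero, and let $B\in\TT'$ be nonzero and semistable of phase $\phi_i-1$. Corollary \ref{detect} applies to $X'\to Q$. It gives $f\colon B_n\to X'$ whose composite to $Q$ is nonzero. By Lemma \ref{specialization} we may add $B_n$ to $\TT'$. Replace $X'$ by the cone of $f$, which again lies in $\cP((\psi_{i-1},\phi_i])$. This replaces $Q$ by its proper quotient $\operatorname{coker}(B_n\to Q)$ in $\cA_{\psi_i}$.

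The procedure stops. If it did not, $r_{\psi_i}(Q)$ would become constant. From then on $\operatorname{Re}(e^{-i\pi\psi_i}Z(Q))$ would drop by at least $1$ at each step, while it is positive for nonzero $Q\in\cP((\psi_{i-1},\psi_i])$. So we reach $Q=0$ and put $X_i=X'$.
\end{proof}

\begin{prop}\label{good}
Let $\TT\ne0,\DD$ be thick. There is a lattice phase $\theta$ such that $E_{>\theta}\in\TT$ for all $E\in\TT$, and $\TT\cap\cP(\theta)=0$.
\end{prop}

\begin{proof}
Call such $\theta$ good. Put $\Phi=\Phi(\TT)$.

Case 1: $\Phi$ is not contained in a coset of $\half\Z$. Then $\Phi$ has two distinct elements at distance $<\half$. By \eqref{convex} it contains all lattice phases in an open interval $J$.

Let $\theta\in J+\half$ and $E\in\TT$. Choose $\phi\in\Phi$ with $\phi+\half>\theta$ such that $E$ has no HN phases in $(\theta,\phi+\half]$. Proposition \ref{cut} gives $E_{>\theta}\in\TT$. So if no lattice phase in $J+\half$ is good, then $\TT$ has nonzero semistable objects of all these phases. Then $\Phi$ contains all lattice phases in $J+\half\Z$, and it is dense by \eqref{convex}. This contradicts Proposition \ref{dense}.

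Case 2: $\Phi$ is contained in a coset of $\half\Z$. We first prove the following for all $\phi\in\Phi$ and $E\in\TT$.

(a) The object $E_{(\phi-1/2,\,\phi+1/2)}$ is zero or its class has phase $\phi$.

(b) If $E$ has an HN factor of phase $\phi+\half$, then $\phi+\half\in\Phi$.

Let $b$ be a class of phase $\phi$. Take an interval of integers containing $0$, so large that the HN phases of $E$ lie strictly between the extreme values of $\phi+j$ for $j$ in it. For each such $j$, add to the type of $E$ the class $(-1)^jMb$ at the phase $\phi+j$. The result is a virtual type. Choose $\epsilon\in(0,\frac14)$ less than the distance from $\phi+\half+\Z$ to every HN phase of $E$ outside this set. Take $M$ so large that adding to $\pm Mb$ the classes of any subset of the HN factors of $E$ changes the phase by less than $\epsilon$.

For each $j$ we can now merge all terms in $(\phi+j-\half,\phi+j+\half)$ into the large term, one neighbour at a time. This gives a term of phase $\phi+j+\epsilon_j$, where $|\epsilon_j|<\epsilon$. Every other term has phase in $\phi+\half+\Z$. If such a term is at distance $<\half$ from a neighbour, merge it into one such neighbour. This moves the corresponding $\epsilon_j$ away from $0$, so the signs of all $\epsilon_j$ are unchanged.

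In the end all distances are at least $\half$. By Lemma \ref{rules}(3) all the resulting phases lie in $\Phi\subset\phi+\half\Z$. So all $\epsilon_j$ were zero, which gives (a). Then no term with phase in $\phi+\half+\Z$ was merged, which gives (b).

Fix $\phi\in\Phi$. If no object of $\TT$ has an HN factor of phase $\phi+\half$, this phase is good by Proposition \ref{cut}. Otherwise $\Phi=\phi+\half\Z$ by (b). In that case suppose that some $E\in\TT$ has an HN phase outside $\Phi$. The lowest such phase lies in $(\psi,\psi+\half)$ for some $\psi\in\Phi$. Then (a) fails for $\psi$. So all HN phases of objects of $\TT$ lie in $\phi+\half\Z$. By Proposition \ref{splitting}, $\TT$ contains the HN factors of all its objects. Hence every lattice phase outside $\phi+\half\Z$ is good.
\end{proof}

We come to the classification.

\begin{theo}\label{main}
Let $\DD$ be a definite category, for example one of the Kuznetsov components listed in the introduction. A thick subcategory $\TT\subset\DD$ is different from $\DD$ if and only if it is generated by a semibrick $\{S_i\}$ in $\cA_\theta$ for some $\theta$.

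In this case $\TT\cap\cA_\theta$ is the heart of a bounded $t$-structure on $\TT$. It has finite length and its simple objects are the $S_i$. In particular $K_0(\TT)=\bigoplus_i\Z[S_i]$, and $\TT$ is finitely generated exactly when the semibrick is finite.
\end{theo}

\begin{proof}
The zero subcategory corresponds to the empty semibrick. Let $\TT\ne0,\DD$ and take $\theta$ from Proposition \ref{good}. The $t$-structure with heart $\cA_\theta$ restricts to $\TT$. Its heart $\cW=\TT\cap\cA_\theta$ is closed under kernels and cokernels in $\cA_\theta$. The additive function $r_\theta$ is discrete and is positive on nonzero objects of $\cW$. So $\cW$ has finite length, and its simple objects form a semibrick which generates $\TT$.

Conversely, let $\{S_i\}$ be a nonempty semibrick in $\cA_\theta$. By Ringel's simplification \cite{Ri}, its extension closure $\cW$ is closed under kernels and cokernels and has the $S_i$ as its simple objects. So $\TT=\langle S_i\rangle$ consists of the objects with cohomology in $\cW$. This proves the second paragraph of the theorem.

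It remains to see that $\TT\ne\DD$. As $\DD$ is finitely generated, we may assume that the semibrick is finite. A component of $\fM$ through $S_1$ has dimension at least $|[S_1]|^2>0$. So its general point $S'$ is not isomorphic to $S_1$. By openness and semicontinuity, $S'\in\cA_\theta$, $\End(S')=\C$, and there are no nonzero maps between $S'$ and $S_j$ for $j\ne1$. If $S'$ were in $\cW$, it would have $S_1$ as a quotient and as a subobject. The composite $S'\to S_1\to S'$ would be nonzero and hence invertible, which is impossible. Thus $S'\notin\TT$.
\end{proof}

The first part of the next corollary is analogous to Pirozhkov's criterion on curves \cite{Pi}. For cubic threefolds the second part was asked in \cite{PS}.

\begin{cor}\label{consequences}
(1) Suppose that the phases of some nonzero semistable objects $E_1,\ldots,E_n$ cut the circle $\R/\Z$ into arcs of length $<\half$. Then $\langle E_1,\ldots,E_n\rangle=\DD$.

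(2) The only admissible subcategories of $\DD$ are $0$ and $\DD$.
\end{cor}

\begin{proof}
Part (1) follows from \eqref{convex} and Proposition \ref{dense}. An admissible subcategory is finitely generated, and membership in it is open in families. The object $S'$ in the previous proof shows that this is impossible for $\TT\ne0,\DD$.
\end{proof}

\section{Realization of quivers in K3 categories and uniqueness}

In this section $\DD$ is the Kuznetsov component of a very general cubic or Gushel--Mukai fourfold. Then $\Se\simeq[2]$, and the Mukai pairing $(v,w)=-\chi(v,w)$ makes $N$ the even lattice $A_2$ or $A_1\oplus A_1$, respectively. Following \cite{EL}, we ask which categories occur in Theorem \ref{main}, and whether their presentation by a quiver is unique.

For nonzero vectors $v_1,\ldots,v_n\in N$ with all $(v_i,v_j)\ge0$, let $Q(v_1,\ldots,v_n)$ be the following quiver. It has vertices $1,\ldots,n$, with $(v_i,v_j)$ arrows from $i$ to $j$ for $i<j$, and $v_i^2/2+1$ loops at $i$. Repetitions among the $v_i$ are allowed. For such a quiver $Q$ let
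$$\Pi_Q=\C\overline Q\Big/\Big(\sum_a[a,a^*]\Big)$$
be its preprojective algebra. Denote by $D^b_0(\Pi_Q)$ the thick subcategory of $D(\Pi_Q)$ generated by the vertex modules.

We use Davison's formality theorem \cite[Theorem 1.2]{Da} in the following form. In a left $2$-Calabi--Yau dg category, the dg endomorphism algebra of a finite semibrick in a heart is formal. As explained in \cite{Da}, this applies to $\DD$. It also applies to modules over $\Pi_Q$, since $Q$ has no Dynkin components.

\begin{lemma}\label{preprojective}
Let $S_1,\ldots,S_n\in\cA_\theta$ be a semibrick with classes $v_i$. Then $(v_i,v_j)\ge0$, and $\langle S_1,\ldots,S_n\rangle\simeq D^b_0(\Pi_Q)$ for $Q=Q(v_1,\ldots,v_n)$. The $S_i$ correspond to the vertex modules.
\end{lemma}

\begin{proof}
By Serre duality the algebra $\Ext^\bullet(\bigoplus S_i,\bigoplus S_i)$ lies in degrees $0,1,2$ and is $\C^n$ in degrees $0$ and $2$. So $\ext^1(S_i,S_j)$ equals $(v_i,v_j)$ for $i\ne j$, and $v_i^2+2$ for $i=j$. The product of degree one elements is given by the Serre pairing, which is nondegenerate and skew. Hence the algebra is determined by these dimensions. It is therefore isomorphic to the $\Ext$ algebra of the vertex modules of $\Pi_Q$. By formality, both categories are equivalent to the category of perfect dg modules over this graded algebra.
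\end{proof}

\begin{lemma}\label{stable}
Every nonzero $v\in N$ is the class of a stable object. Every irreducible component of the stack of stable objects has excess $1$.
\end{lemma}

\begin{proof}
Let $W$ be stable. By formality, the versal deformation space of $W^{\oplus m}$ is defined by the equation $\sum[x_i,y_i]=0$ in $m\times m$ matrices. Its left side is traceless, so $m^2-1$ scalar equations suffice. Thus every component of $\fM$ through $W^{\oplus m}$ has excess at least $1$. By Lemma \ref{dimension}, the excess equals $1$ and the general point is stable. The case $m=1$ gives the second assertion. For the first, write $v=mw$ with $w$ primitive. A semistable object $W$ of class $w$ exists by (D4), and it is stable since $w$ is primitive.
\end{proof}

The next statement takes the place of Hirschowitz's theorem in \cite{EL}.

\begin{prop}\label{hirschowitz}
Fix two irreducible components of the stack of stable objects, with phases $\phi\le\psi\le\phi+\half$. A general pair $(V,W)$ in their product satisfies $\Hom(V,W)=\Hom(W,V)=0$.
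\end{prop}

\begin{proof}
If $\phi=\psi$, this holds because $V\not\simeq W$. Let $\phi<\psi$, so that $\Hom(W,V)=0$. The classes $v,w$ of $V,W$ satisfy $(v,w)\ge0$.

Suppose that $\hom(V,W)=h>0$ on a dense open set. A nonzero map $V\to W$ gives a non-split sequence $0\to W\to C\to V[1]\to0$ in $\cP([\psi,\psi+1))$. By Lemma \ref{stable} these sequences form a stack of dimension $v^2+w^2+2+h$. The fibre of this stack over a fixed $C$ parametrizes subobjects of $C$. So its tangent space is $\Hom(W,V[1])$, which has dimension $h+(v,w)$. Hence the set $\mathfrak C$ of middle terms, which have class $w-v$, satisfies
\begin{equation}\label{lower2}
\exc\mathfrak C\ge2+(v,w).
\end{equation}

An HN factor of $C$ of phase $\psi$ or $\phi+1$ would split the sequence. So the HN factors have classes $q_i=s_iw-t_iv$, $1\le i\le k$, with $s_i,t_i>0$ and $\sum s_i=\sum t_i=1$. We claim that any lattice vectors of this form satisfy
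$$\sum q_i^2\le v^2+w^2-2(k-1).$$
For $k=1$ this holds because $(v,w)\ge0$. For $k=2$, expanding gives $q_1^2+q_2^2<v^2+w^2$, and both sides are even. For $k\ge3$, two of the $q_i$ have positive product, since all of them lie in an open half-plane. Replacing these two by their sum increases $\sum q_i^2$ by at least $2$, and the claim follows by induction.

Since $\sum q_i=w-v$, the claim says that $\sum_{i<j}(q_i,q_j)\ge k-1-(v,w)$. Lemma \ref{dimension}(3) now gives $\exc\mathfrak C\le1+(v,w)$, contrary to \eqref{lower2}.
\end{proof}

\begin{theo}\label{realization}
A triangulated category is equivalent to a finitely generated thick subcategory $\TT\ne0,\DD$ of $\DD$ if and only if it is equivalent to $D^b_0(\Pi_Q)$, where $Q=Q(v_1,\ldots,v_n)$ for some $n\ge1$ and nonzero $v_1,\ldots,v_n\in N$ with all $(v_i,v_j)\ge0$.
\end{theo}

\begin{proof}
The ``only if'' part follows from Theorem \ref{main} and Lemma \ref{preprojective}. Conversely, vectors in a plane with nonnegative products lie in a sector of angle $\pi/2$. So their phases can be chosen in an interval of length $\half$. By Lemma \ref{stable} and Proposition \ref{hirschowitz}, general stable objects of these classes and phases form a semibrick in some $\cA_\theta$. The subcategory that it generates is different from $\DD$ by Theorem \ref{main}, and is equivalent to $D^b_0(\Pi_Q)$ by Lemma \ref{preprojective}.
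\end{proof}

Taking two perpendicular vectors shows that the strict inequality in Corollary \ref{consequences}(1) cannot be weakened.

\begin{prop}\label{unique}
Let $Q,Q'$ be quivers as in Theorem \ref{realization}, possibly for different fourfolds. If $D^b_0(\Pi_Q)\simeq D^b_0(\Pi_{Q'})$, then the underlying graphs of $Q$ and $Q'$ are isomorphic.
\end{prop}

\begin{proof}
Identify the two categories. We get two hearts $\cW,\cW'$ with simple objects $S_i$ and $S'_j$. The pairing $(-,-)=-\chi$ is nonnegative on each heart, and each simple object has positive square.

First we show that $E=S'_j$ lies in a shift of $\cW$. Let $H^i\in\cW$ be its cohomology objects. The standard spectral sequence
$$E_2^{p,q}=\bigoplus_i\Ext^p(H^i,H^{i+q})\Rightarrow\Ext^{p+q}(E,E)$$
has only the columns $p=0,1,2$, so the middle column survives. As $\End(E)=\C$ and $\Ext^{<0}(E,E)=0$, we get $\Ext^1(H^i,H^l)=0$ for $l<i$. Since $\chi(H^i,H^l)\le0$, also $\Ext^2(H^i,H^l)=0$. So $E$ splits into its cohomology, and only one $H^i$ is nonzero. In the same way each $S_i$ lies in a shift of $\cW'$.

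Suppose that some simple object of one heart is not a shift of a simple object of the other. Choose one with the least square, say $S'_j$. Its shift in $\cW$ has length at least $2$, so its composition factors $S_i$ have smaller squares. Each of them is therefore a shift of some $S'_l$ with $l\ne j$. This contradicts the linear independence of the classes $[S'_l]$ in $K_0$.

So the two collections agree up to order and shifts. The numbers $|\chi(S_i,S_j)|$ determine the graph, and the proposition follows.
\end{proof}

\end{document}
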